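\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mn}{mn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Sharp rates for the KFP equation with general force]{The Kinetic Fokker-Planck Equation with General Force: Sharp Rates and Sharp Tails}
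\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic Fokker-Planck equation with confinement potential $\jx^\gamma/\gamma$ and friction potential $\jv^\beta/\beta$, for all $\beta,\gamma>0$ and in every dimension. There is a unique normalized steady state $G$, the function $-\log G$ is comparable at infinity to $|x|^\kappa+|v|^b$, and solutions converge to $G$ at the rate $\exp(-\lambda t^\theta)$. The exponents $\kappa$, $b$ and $\theta$ are explicit. Whenever $\theta<1$ we prove a matching lower bound on the rate. This determines exactly when the convergence is exponential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns the kinetic Fokker-Planck (KFP) equation with general force and confinement
\begin{equation}\label{KFP}
\partial_t f=\LL f:=-v\cdot\nabla_xf+\nabla V(x)\cdot\nabla_vf+\Delta_vf+\dv_v(\nabla W(v)f),\qquad f(0,\cdot)=f_0,
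\end{equation}
where $t\ge0$, $z=(x,v)\in\R^d\times\R^d$, $\jx^2=1+|x|^2$ and
\[
V(x)=\frac{\jx^\gamma}{\gamma},\quad\gamma>0,\qquad W(v)=\frac{\jv^\beta}{\beta},\quad\beta>0.
\]
The mass $\MM(f)=\int f\,dx\,dv$ is conserved. A positive normalized steady state is a function $G>0$ with $\LL G=0$ and $\MM(G)=1$. For a weight $m$ we set $\|f\|_{L^p(m)}=\|fm\|_{L^p}$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

The result involves three exponents. The velocity exponent is $b=\beta$, except in the \emph{exceptional case}
\begin{equation}\label{exc}
d=1,\quad \beta<\frac12,\quad \frac2{3-\beta}<\gamma<1,\qquad\text{where}\quad b=\frac12-\frac{(1-2\beta)(1-\gamma)}{\gamma(1-\beta)}>\beta.
\end{equation}
The space exponent is
\begin{equation}\label{kappa}
\kappa=\begin{cases}
\gamma&\text{if }\gamma\le1,\ \gamma(3-\beta)\le\beta,\\[1mm]
\dfrac{\beta}{3-\beta}&\text{if }\beta\le\frac32,\ \beta\le\gamma(3-\beta)\le2,\\[3mm]
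1+\dfrac{(\gamma-1)(2\beta-3)}{\beta-1}&\text{if }\beta\ge\frac32,\ \gamma\ge1,\ \gamma(3-\beta)\le2,\\[3mm]
\gamma b/2&\text{if }\gamma(3-\beta)\ge2.
\end{cases}
\end{equation}
These cases cover all $\beta,\gamma>0$, and the formulas agree on the overlaps. The time exponent is
\begin{equation}\label{theta}
\theta=\begin{cases}
\kappa/(2-\gamma)&\text{if }\gamma<1,\\[1mm]
\beta/(2-\beta)&\text{if }\gamma\ge1,\ \beta<1,\\[1mm]
3/5&\text{if }\gamma=\beta=1,\\[1mm]
\dfrac{\beta(\beta-1)}{(3-\beta)(\beta-\gamma)}&\text{if }1<\beta<\frac32,\ 1\le\gamma<\gamma_*(\beta):=\dfrac{2\beta(2-\beta)}{3-\beta},\\[3mm]
1&\text{otherwise.}
\end{cases}
\end{equation}
In the first four cases $\theta<1$. We put
\[
H(x,v)=\jx^\kappa+\jv^b.
\]

\begin{theo}\label{main}
Let $d\ge1$, $\beta>0$ and $\gamma>0$.

\noindent(1) Equation \eqref{KFP} has a unique positive normalized steady state $G$, and for some $C\ge1$
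\[
C^{-1}e^{-CH}\le G\le Ce^{-H/C}\qquad\text{on }\R^{2d}.
\]
(2) There is a function $\Phi\asymp H$ with the following property. For every small $\eps>0$ and $m=e^{\eps\Phi}$, we have $G\in L^1(m)$, and there are $C,\lambda,\delta>0$ such that for all $f_0\in L^1(m)$ and $p\in[1,\infty]$
\[
\|f(t)-\MM(f_0)G\|_{L^p(m^\delta)}\le Ce^{-\lambda t^\theta}\|f_0-\MM(f_0)G\|_{L^1(m)},\qquad t\ge1.
\]
If $\theta=1$, then also, for $1\le p<\infty$ and $m_p=m^{1/p}G^{1/p-1}$ (so that $m_1=m$),
\[
\|f(t)-\MM(f_0)G\|_{L^p(m_p)}\le Ce^{-\lambda t/p}\|f_0-\MM(f_0)G\|_{L^p(m_p)},\qquad t\ge0.
\]
(3) If $\theta<1$, then for every bounded, compactly supported probability density $f_0$ there is $C\ge1$ such that
\[
\|f(t)-G\|_{L^1}\ge C^{-1}e^{-Ct^\theta},\qquad t\ge0.
\]
\end{theo}

All the upper bounds come from the following criterion.

\begin{theo}\label{crit}
Let $\kappa,b>0$ and $\theta\in(0,1]$ be arbitrary, and let $H=\jx^\kappa+\jv^b$. Suppose that some $C^2$ function $\Phi\asymp H$ satisfies, for some $c>0$,
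\begin{equation}\label{lyap}
\LL^*\Phi\le-c\big(|\nabla_v\Phi|^2+H^{1-1/\theta}\big)\qquad\text{outside a compact set.}
\end{equation}
Then there is a unique positive normalized steady state $G$, it satisfies $G\le Ce^{-H/C}$, and statement (2) of Theorem \ref{main} holds.
\end{theo}

\begin{rem}
The convergence is exponential exactly in the following three cases:
\[
\beta\ge\tfrac32,\ \gamma\ge1;\qquad 1<\beta<\tfrac32,\ \gamma\ge\gamma_*(\beta);\qquad \beta=1,\ \gamma>1.
\]
This region is not monotone in $\beta$. For $\gamma=21/20$ the convergence is exponential when $\beta=1$ and when $\beta=3/2$, but not when $\beta=5/4$.
\end{rem}

\begin{rem}
We determine the exponents, but not the best constants $C$ and $\lambda$. We treat neither logarithmic potentials nor the Fitzhugh-Nagumo equation, which is also considered in \cite{C}.
\end{rem}

For $\beta=2$, \eqref{KFP} is the classical KFP equation and $G$ is proportional to $e^{-V-|v|^2/2}$. For exponential convergence when $\gamma\ge1$ we refer to \cite{HN,V,DMS}, and for sub-geometric rates when $\gamma<1$ to \cite{DFG,Cw}. For $\beta\ne2$ one can change the transport operator so that the steady state remains explicit \cite{BDZ}, but this is a different equation.

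For \eqref{KFP} itself, Cao \cite{C} obtained exponential convergence for $\beta\ge2$ and $\gamma\ge1$. The closest work to ours is that of Bouin and Ziviani \cite{BZ}. For $\gamma>1$ and $\beta>0$ they prove existence, uniqueness and the rate $\exp(-\lambda t^{\min(1,\beta/2)})$, and they also treat local equilibria with polynomial tails. They leave the range $\gamma\le1$ open. They also ask for the shape of $G$, and for $\beta<2$ they suggest the profile $\exp(-\delta E^{\beta/2})$, where $E$ is the energy. Mian and Nguyen \cite{MN} study related equations with superlinear or singular damping.

Theorem \ref{main} covers $\gamma\le1$, and it improves the rate of \cite{BZ} for every $\gamma>1$ and $\beta<2$. It also shows that, for $\gamma>1$, the relation $-\log G\asymp E^{\beta/2}$ holds at infinity if and only if $\gamma(3-\beta)\ge2$ or $\beta=2$. We know of no earlier lower bound on the tails or on the rate for $\beta\ne2$.

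Our upper bounds rest on Harris's theorem, as in \cite{C,BZ}, so the work is to find Lyapunov functions of the optimal size. The following heuristic explains the exponents and is not used in the proofs. The four lines of \eqref{kappa} give the cost of the cheapest way for a particle to reach distance $R$. It can diffuse there, make one fast flight, move steadily against the force, or gain energy over many oscillations. When $\beta,\gamma<1$, friction can trap a slow particle far from the origin. In dimension one the particle meets this trap at every turning point, which leads to \eqref{exc}. Finally, $\theta$ compares the cost of going far with the time needed to come back.

Several of our tools are classical. Correcting the energy by a multiple of $x\cdot v$ is standard, see \cite{MSH,C,BZ}. So is averaging through a Poisson equation, see \cite{PV,Ha}. The Harnack inequality is that of \cite{GIMV}, and it is used to prove positivity in \cite{LRR,CGMM,BZ}. Lower bounds on rates are derived from tails and return times in \cite{Ha,BM}. We obtain ours, for each initial datum, by means of Nummelin's splitting \cite{N}.

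Section \ref{sec2} recalls Harris's theorem, and Section \ref{sec3} treats regularization and the spreading of positivity. Theorem \ref{crit} is proved in Section \ref{sec4}. We construct the Lyapunov functions in Section \ref{sec5} and bound $G$ from below in Section \ref{sec6}. Section \ref{sec7} bounds the rate from below and concludes. Two correctors are constructed in the Appendix.

\medskip\noindent\emph{Conventions.} The positive constants $c,C$ may depend on $d,\beta,\gamma$ and on parameters fixed earlier. ``At infinity'' means outside a compact subset of $\R^{2d}$, and $o(\cdot)$ refers to $|z|\to\infty$. We fix a smooth nonincreasing function $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{Harris Theorem and existence of steady state}\label{sec2}

We write
\[
L:=\LL^*=\TT+L_0,\qquad \TT=v\cdot\nabla_x-\nabla V\cdot\nabla_v,\qquad L_0=\Delta_v-\nabla W\cdot\nabla_v.
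\]
This is the generator of the process $z_t=(x_t,v_t)$ given by
\[
dx_t=v_t\,dt,\qquad dv_t=-\big(\nabla V(x_t)+\nabla W(v_t)\big)dt+\sqrt2\,dB_t.
\]
The energy $E=1+\frac12|v|^2+V(x)$ satisfies $\TT E=0$ and $LE\le d$, so the process does not explode. For $a\in\R$,
\begin{equation}\label{LE}
LE^a=-aE^{a-1}|v|^2\jv^{\beta-2}+O(E^{a-1}).
\end{equation}
By H\"ormander's theorem the process has a smooth transition density $p_t(z,z')$ for $t>0$. The solution of \eqref{KFP} is $S_\LL(t)f_0=\int f_0(z)p_t(z,\cdot)\,dz$. A probability density is invariant if and only if it solves $\LL G=0$ \cite[Theorem 4.9.17]{EK}, and it is then smooth.

We use the following form of Harris's theorem. Part (a) is from \cite[Section 3]{DFG} and part (b) is from \cite{DMT}.

\begin{theo}\label{harris}
Assume that $p_1>0$ everywhere, so that compact sets are small. Let $m\ge1$ be a $C^2$ function tending to infinity, and let $\varphi:[1,\infty)\to(0,\infty)$ be increasing, concave and differentiable. Suppose that $Lm\le-\varphi(m)$ at infinity. Then there is a unique invariant probability density $G$, and $\int\varphi(m)G<\infty$. Moreover:

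(a) if $\varphi'\to0$ at infinity and $I(u)=\int_1^uds/\varphi(s)$, then $\|p_t(z,\cdot)-G\|_{L^1}\le Cm(z)/\varphi(I^{-1}(t))$;

(b) if $\varphi(u)=cu$, then $\|p_t(z,\cdot)-G\|_{L^1(m)}\le Ce^{-\lambda t}m(z)$ for some $\lambda>0$.
\end{theo}

\section{Regularization and spreading of positivity}\label{sec3}

Let $\QQ_r=\{(t,x,v):-r^2<t\le0,\ |x|<r^3,\ |v|<r\}$.

\begin{theo}[Harnack inequality \cite{GIMV}]\label{harnack}
There are $r_0,\tau_0\in(0,1)$ and $C$, depending only on $d$, with the following property. Let $g\ge0$ solve $\partial_tg+v\cdot\nabla_xg=\Delta_vg+B\cdot\nabla_vg+B_0g$ in $\QQ_1$, with measurable coefficients $|B|,|B_0|\le1$. Then
\[
\sup_{\QQ_{r_0}-(\tau_0,0,0)}g\le C\inf_{\QQ_{r_0}}g.
\]
\end{theo}

The statement in \cite{GIMV} has $B_0=0$ and any bounded $B$. To reduce to it, pass to dimension $d+1$ and consider $ge^{v_{d+1}}$, which solves the equation with drift $(B,B_0-1)$ and no zero order term.

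We apply this in a moving frame. Let $f\ge0$ solve \eqref{KFP}, and let $\bar z=(\bar x,\bar v)$ be a path with $\bar v=\dot{\bar x}$ and locally bounded acceleration. For a time $t_1$ and $\ell>0$, put
\[
g(t,x,v)=f\big(s,\bar x(s)+\ell^3x,\bar v(s)+\ell v\big),\qquad s=t_1+\ell^2t.
\]
Then $g$ solves the equation of Theorem \ref{harnack} with
\begin{equation}\label{frame}
B=\ell\,(\ddot{\bar x}+\nabla V+\nabla W),\qquad B_0=\ell^2\Delta W,
\end{equation}
where $V$ and $W$ are evaluated at $\bar x(s)+\ell^3x$ and $\bar v(s)+\ell v$. If $|B|,|B_0|\le1$ on $\QQ_1$, we obtain in particular
\begin{equation}\label{step}
f\big(t_1-\tau_0\ell^2,\bar z(t_1-\tau_0\ell^2)\big)\le Cf\big(t_1,\bar z(t_1)\big).
\end{equation}

\begin{lem}\label{reg}
We have $p_t>0$ everywhere for $t>0$. There is $n$ such that every solution $f\ge0$ satisfies
\[
f(1,z)\le C\jp z^n\sup_{1\le s\le2}\int_{|z'-z|\le1}f(s,z')\,dz'.
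\]
\end{lem}

\begin{proof}
The density $p_{t/2}(z,\cdot)$ is positive at some point. Join this point to any $z'$ by a path with $\bar x$ cubic on $[t/2,t]$. Finitely many applications of \eqref{step}, with $\ell$ small, give $p_t(z,z')>0$.

For the second claim, take the path of constant velocity with $\bar z(1)=z$, and take $\ell=c\jp z^{-k}$ and $t_1=1+\tau_0\ell^2$. For $k$ large and $c$ small, $|B|,|B_0|\le1$. Theorem \ref{harnack} bounds $f(1,z)$ by $C$ times the infimum of $f(t_1,\cdot)$ over a set of measure $c\ell^{4d}$ within distance $1$ of $z$.
\end{proof}

To spread positivity over long distances we use the functions
\[
\omega_0=\jv^{2\beta-2}+\frac{\jv}{\jx}+\frac{\jx^{\gamma-1}}{\jv},\qquad \omega_1=\omega_0+\jx^{2\gamma-2}.
\]
Note that
\begin{equation}\label{om1}
\omega_1\asymp\jv^{2\beta-2}+\jx^{2\gamma-2}+|v|/\jx.
\end{equation}

\begin{lem}[Spreading of positivity]\label{path}
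Let $G$ be a positive steady state, and let $\omega$ be $\omega_0$ or $\omega_1$. If a path on $[0,T]$ satisfies $|\ddot{\bar x}+\nabla V(\bar x)|^2\le A\,\omega(\bar z)$, then
\[
\log G(\bar z(0))-\log G(\bar z(T))\le C_A\Big(1+\int_0^T\omega(\bar z(t))\,dt\Big).
\]
\end{lem}

\begin{proof}
Extend the path to $t<0$ by $\ddot{\bar x}=-\nabla V(\bar x)$. Fix $t_1$, write $(x,v)=\bar z(t_1)$ and $\omega=\omega(x,v)$, and let $\ell\le\epsilon\omega^{-1/2}$. The definition of $\omega$ gives
\[
\ell\le\epsilon\jv,\qquad \ell^2\jv\le\epsilon^2\jx,\qquad \ell^2\jx^{\gamma-1}\le\epsilon^2\jv,\qquad \jx^{\gamma-2}\le\omega^2,\qquad \jv^{\beta-2}\le\omega.
\]
Take $\epsilon$ small, depending on $A$. By the first three inequalities and a continuity argument, the brackets of the position and of the velocity stay within a factor $2$ of $\jx$ and $\jv$ on the whole moving cylinder. Hence in \eqref{frame}
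\[
|B|\le C\ell\big(\sqrt{A\omega}+\ell^3\jx^{\gamma-2}+\jv^{\beta-1}\big)\le C_A\epsilon\le1,\qquad |B_0|\le C\epsilon^2\le1,
\]
and \eqref{step} holds. Now go backwards from $T$ in steps of length $\tau_0\epsilon^2/\omega(\bar z(t_1))$, shortening the last step so as to end at $0$. Each full step contributes at least a fixed constant to $\int\omega\,dt$, which bounds the number of steps.
\end{proof}

\section{Convergence in $L^1$ and in $L^p$}\label{sec4}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $m=e^{\eps\Phi}$. For small $\eps$, \eqref{lyap} gives
\[
Lm=\eps m\big(L\Phi+\eps|\nabla_v\Phi|^2\big)\le-\varphi(m)\quad\text{at infinity},\qquad \varphi(u)=cu(A+\log u)^{1-1/\theta}.
\]
For $A$ large, $\varphi$ is increasing and concave. By Lemma \ref{reg}, Theorem \ref{harris} applies and gives a unique steady state $G$, which is positive. The same argument with $2\eps$ shows that $G\in L^1(m)$. Lemma \ref{reg}, applied to $G$, then gives $G\le Ce^{-H/C}$.

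Let $g(t)=f(t)-\MM(f_0)G$. Since $I(u)\asymp(\log u)^{1/\theta}$ for large $u$, Theorem \ref{harris} yields
\[
\|g(t)\|_{L^1}\le Ce^{-\lambda t^\theta}\|g(0)\|_{L^1(m)}.
\]
Since $Lm\le C$, the norm of $S_\LL(t)$ on $L^1(m)$ is at most $C(1+t)$, and the same holds for $m^{1/2}$. By the Cauchy-Schwarz inequality,
\[
\|g(t)\|_{L^1(m^{1/2})}\le Ce^{-\lambda t^\theta/4}\|g(0)\|_{L^1(m)}.
\]
For $t\ge1$, apply Lemma \ref{reg} to the two solutions with initial data $g(t-1)_\pm$. Since $H(z')\asymp H(z)$ for $|z'-z|\le1$, we get
\[
|g(t,z)|\le C\jp z^ne^{-cH(z)}\|g(t-1)\|_{L^1(m^{1/2})}.
\]
This proves the estimate in $L^p(m^\delta)$ for small $\delta$.

If $\theta=1$, consider the operator $h\mapsto G^{-1}S_\LL(t)(Gh)-\int Gh$. It has norm at most $Ce^{-\lambda t}$ on $L^1(mG\,dz)$ by Theorem \ref{harris}(b), and norm at most $2$ on $L^\infty$. The Riesz-Thorin theorem gives the estimate in $L^p(m_p)$.
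\end{proof}

\section{Lyapunov functions}\label{sec5}

From now on $b,\kappa,\theta$ are given by \eqref{exc}--\eqref{theta}.

\begin{theo}\label{lyapthm}
For all $d\ge1$ and $\beta,\gamma>0$ there is a function $\Phi\asymp H$ satisfying \eqref{lyap}.
\end{theo}

Put $\psi=H^{1-1/\theta}\le1$. We call $\Phi$ \emph{admissible on a set $\Omega$} if $L\Phi\le-c(|\nabla_v\Phi|^2+\psi)$ on $\Omega$ at infinity. Since we can modify $\Phi$ on a compact set, it is enough to find $\Phi$ admissible on $\R^{2d}$ with $\Phi\asymp H$ at infinity. Lemmas \ref{caseA}, \ref{caseB}, \ref{caseC} and \ref{caseD} do this in four cases, which exhaust all $\beta,\gamma>0$.

We begin with some formulas for $\gamma(3-\beta)\ge2$. In this range set
\[
a=b/2,\qquad Q=E^{2a-2}\,x\cdot v,\qquad \iota=E^{a+1/\gamma-3/2},\qquad \DD=E^{2a-2}\big(x\cdot\nabla V-|v|^2-|x||\nabla W|\big).
\]
Then $H\asymp E^a$. If moreover $\gamma<1$, then $\beta<1$, and we put
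\begin{equation}\label{s}
s=\frac{1-\gamma}{\gamma(1-\beta)},\qquad\text{so that}\quad \frac1\gamma=1+s(1-\beta).
\end{equation}
Here $0<s<\frac12$ if $\gamma(3-\beta)>2$. In the exceptional case $b=\beta+(1-2\beta)(\frac12-s)$ and $\iota E^a=E^{s\beta}$. So in every case $\iota\le1$, and $\iota=o(1)$ if $\gamma(3-\beta)>2$.

Since $|x|\lesssim E^{1/\gamma}$ and $|v|\lesssim E^{1/2}$,
\begin{equation}\label{Q}
|Q|\lesssim\iota E^a,\quad \nabla_vQ=E^{2a-2}x+O(\iota E^{a-1})\,v,\quad E^{2a-2}|x|\lesssim\iota E^{a-1/2},\quad |\Delta_vQ|\lesssim\iota E^{a-1},
\end{equation}
where $O(\cdot)$ denotes a scalar. Hence, for $|\eta|\le1$,
\begin{equation}\label{LQ}
L(E^a+\eta Q)=-\big(a+O(\eta\iota)\big)E^{a-1}|v|^2\jv^{\beta-2}+\eta E^{2a-2}\big(|v|^2-x\cdot\nabla V-x\cdot\nabla W\big)+O(E^{a-1}).
\end{equation}
As $\frac1\gamma+\frac{\beta-1}2\le1$, we have $|\DD|\le C_\epsilon E^{2a-1}$ on $\{|v|^2\ge\epsilon E\}$. If also $\gamma\ge1$ and $(\beta,\gamma)\ne(1,1)$, then for small $\epsilon$, with $c$ independent of $\epsilon$,
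\begin{equation}\label{vir}
\DD\ge cE^{2a-1}\qquad\text{on }\{|v|^2\le\epsilon E\}\text{ at infinity.}
\end{equation}
Indeed, on this set $x\cdot\nabla V\sim\gamma V\asymp E$. The term $|x||\nabla W|$ is $O(\epsilon^{(\beta-1)/2}E)$ if $\beta>1$, and it is $o(E)$ if $\beta\le1<\gamma$. If $\beta<1=\gamma$, we use $\sup|\nabla W|<1$.

\begin{lem}\label{caseA}
Theorem \ref{lyapthm} holds if $\gamma\ge1$, $\gamma(3-\beta)\ge2$ and $(\beta,\gamma)\neq(1,1)$.
\end{lem}

\begin{proof}
Here $a=\beta/2$. Let $\Phi=E^a+\eta Q$ with $\eta>0$ small. By \eqref{Q}, $\Phi\asymp E^a$ and $|\nabla_v\Phi|^2\lesssim E^{\beta-1}$. By \eqref{LQ},
\[
L\Phi\le-\tfrac a2E^{a-1}|v|^2\jv^{\beta-2}-\eta\DD+o(E^{\beta-1}).
\]
On $\{|v|^2\le\epsilon E\}$ we use \eqref{vir}. On the complement the first term dominates if $\eta$ is small. So $L\Phi\le-cE^{\beta-1}$ at infinity. Finally, $E^{\beta-1}\ge1\ge\psi$ if $\beta\ge1$, and $E^{\beta-1}\asymp\psi$ if $\beta<1$.
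\end{proof}

\begin{lem}\label{caseB}
Theorem \ref{lyapthm} holds if $\beta=\gamma=1$.
\end{lem}

\begin{proof}
Here $H\asymp E^{1/2}$ and $\psi\asymp E^{-1/3}$. Let $\phi$ be smooth and nondecreasing, with $\phi,\phi',\phi''$ bounded and $\phi''\ge1$ on $[-1,1]$. Put
\[
y=-\jx^{-1/6}\,\nabla V\cdot v,\qquad \Phi=E^{1/2}-\eta\,\zeta\big(|v|^2/\jx\big)\phi(y).
\]
We have $LE^{1/2}\le\frac12E^{-1/2}(d+1-\jv)$ and
\[
Ly=\jx^{-1/6}\,\nabla V\cdot(\nabla V+\nabla W)+O(\jx^{-7/6}|v|^2).
\]
Also $\nabla V\cdot(\nabla V+\nabla W)\ge|\nabla V|(|\nabla V|-1)\ge-\jx^{-2}$.

On $\{|v|^2\le\jx\}$ it follows that $Ly\ge-o(\jx^{-1/2}\jv)$, and so at infinity
\[
L\Phi\le-c\jx^{-1/2}\jv+C\jx^{-1/2}-\eta\,\phi''(y)|\nabla V|^2\jx^{-1/3}.
\]
If $|v|\le\jx^{1/6}$, then $|y|\le1$ and the last term is at most $-\frac\eta2\jx^{-1/3}$. If $|v|\ge\jx^{1/6}$, the first term dominates the others for small $\eta$.

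On $\{|v|^2\ge\jx\}$ we have $LE^{1/2}\le-c$ at infinity. The corrector contributes $O(\jx^{-1/6})$ there, and only where $|v|^2\le2\jx$.

Altogether $L\Phi\le-c(E^{-1/3}+E^{-1/2}|v|)$ at infinity, while $|\nabla_v\Phi|^2\lesssim E^{-1/3}+|v|^2/E$.
\end{proof}

For $\beta>1$ we put $\sigma=(\gamma-1)_+/(\beta-1)$. For $\gamma\ge1$, the condition $\gamma(3-\beta)\le2$ is equivalent to $\sigma(3-\beta)\le1$, and the same holds with strict inequalities. The fourth line of \eqref{theta} reads $\theta=\kappa/(1-\sigma)$, and $\gamma<\gamma_*(\beta)$ says that this number is less than $1$.

\begin{lem}\label{caseC}
Theorem \ref{lyapthm} holds if $\gamma>1$ and $\gamma(3-\beta)<2$.
\end{lem}

\begin{proof}
Here $\beta>1$. Put
\[
w=\jx^\sigma,\quad e=x/\jx,\quad y=v/w,\quad j=\max(\beta,3-\beta),\quad r=1+\sigma(j+\beta-3).
\]
Then $\nabla V=w^{\beta-1}e$, $\nabla(\jx^r/r)=w^{j+\beta-3}e$ and $r\beta/j=\kappa$. As $|x|\to\infty$ we have $w^{3-\beta}=o(\jx)$, or equivalently $w^j=o(\jx^r)$.

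Fix a smooth function $\nu>0$ with $\nu=1$ on $[0,1]$ and $\nu(t)=t^{j-2}$ for $t\ge2$. Let $\mu(t)=\nu(t/K)$ with $K$ large. For $t\ge K$ we have $t^{\beta-1}\ge K^{\beta-1}$ and $\mu(t)t^{\beta-1}\gtrsim K^{\beta-1}$, because $j+\beta\ge3$. Therefore
\begin{equation}\label{mu}
|1-\mu(t)|\,t\le\tfrac14\mu(t)t^\beta\qquad\text{for all }t\ge0.
\end{equation}
Define the radial function $k$ by $\nabla k(y)=\mu(|y|)y$ and $k(y)=K^{2-j}|y|^j/j$ for $|y|\ge2K$. Let
\[
\Psi=\jx^r/r+w^j\big(k(y)+\eta\,\zeta(|y|)\,e\cdot y\big).
\]
At infinity, $\Psi\asymp\jx^r+|v|^j\gtrsim(w+|v|)^j$ and $|\nabla_v\Psi|\lesssim(w+|v|)^{j-1}$. We claim that
\begin{equation}\label{LPsi}
L\Psi\le-c(w+|v|)^{j+\beta-2}\qquad\text{at infinity.}
\end{equation}

For $|y|\ge2K$ the second term of $\Psi$ equals $K^{2-j}|v|^j/j$, and
\[
L\Psi=w^{j+\beta-2}\big[(1-\mu)\,e\cdot y-\mu\,w^{-\beta}|v|^2\jv^{\beta-2}\big]+O(|v|^{j-2}).
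\]
Here $w^{-\beta}|v|^2\jv^{\beta-2}\ge\frac12|y|^\beta$ if $K$ is large, so \eqref{LPsi} follows from \eqref{mu}.

For $|y|\le2K$, going to infinity means $|x|\to\infty$. Then $|e|\to1$, and $w^{1-\beta}\nabla W=|y|^{\beta-2}y+o(1)$ uniformly. The Laplacian and the $x$-derivative of the second term of $\Psi$ contribute $O(w^{j-2}+w^{j+1}/\jx)=o(w^{j+\beta-2})$. Thus
\[
w^{2-j-\beta}L\Psi\le-\tfrac34\mu|y|^\beta-\eta\,\big(e+|y|^{\beta-2}y\big)\cdot\nabla_y\big(\zeta(|y|)\,e\cdot y\big)+o(1).
\]
The term with $\eta$ is at most $-\eta/2$ for $y$ near $0$, and it is $O(\eta)$ elsewhere. Taking $\eta$ small proves \eqref{LPsi}.

Let $\Phi=\Psi^{\beta/j}$, so that $\Phi\asymp H$ at infinity. Since $\beta\le j$, concavity gives $L\Phi\le-cD$, where $D=\Psi^{\beta/j-1}(w+|v|)^{j+\beta-2}$. Also
\[
|\nabla_v\Phi|^2\lesssim D\,\Psi^{\beta/j-1}(w+|v|)^{j-\beta}\lesssim D.
\]
If $\beta\ge\frac32$, then $D\ge1\ge\psi$. If $\beta<\frac32$, then $\Psi\asymp\jx+|v|^{3-\beta}$ and so $w+|v|\gtrsim\Psi^\sigma$. Hence $D\gtrsim\Psi^{\kappa-1+\sigma}\asymp H^{1-(1-\sigma)/\kappa}\ge\psi$.
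\end{proof}

It remains to treat the weak forces:
\begin{equation}\label{weak}
\gamma<1\qquad\text{or}\qquad\gamma=1<\beta.
\end{equation}
In this range $\kappa\le\gamma$ and $\theta=\kappa/(2-\gamma)\le\kappa$. We construct one function for large velocities and one for small velocities, and then take a smoothed minimum.

Let $\varrho$ be smooth, even and convex with $\varrho(u)=|u|$ for $|u|\ge1$. Put
\[
\mn(u,u')=\tfrac12\big(u+u'-\varrho(u-u')\big).
\]
This function is concave and lies between $\min(u,u')-1$ and $\min(u,u')$. It equals the minimum when $|u-u'|\ge1$, and its partial derivatives are nonnegative with sum $1$. By the chain rule we obtain the following.
\begin{equation}\label{glue}
\parbox{0.85\textwidth}{If $\Phi_1$ is admissible on $\Omega\cap\{\Phi_1\le\Phi_2+1\}$ and $\Phi_2$ is admissible on $\Omega\cap\{\Phi_2\le\Phi_1+1\}$, then $\mn(\Phi_1,\Phi_2)$ is admissible on $\Omega$.}
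\end{equation}

\begin{lem}\label{outer}
Assume \eqref{weak}. There are $R\ge1$ and functions $\Theta(x,v)$ and $\Theta_0(x)$ such that:

(i) $\Theta$ is smooth for $v\ne0$, admissible on $\{|v|\ge R\}$, and $\Theta\asymp H$ at infinity;

(ii) $\Theta_0$ is smooth and radial, and for large $|x|$ we have $x\cdot\nabla\Theta_0\asymp\jx^\kappa$ and $|D^2\Theta_0|\lesssim\jx^{\kappa-2}$;

(iii) $-1\le\Theta-\Theta_0\le C\jv^\beta+C\jx^{-\gamma/2}|v|^2$.
\end{lem}

\begin{proof}
Throughout, $|v|\ge R$ with $R$ large, and $A$ is a large constant. In the first three cases we take $\Theta_0=\Theta(\cdot,0)$. Then (ii) is read off from the formula for $\Theta$. Property (iii) holds because $\Theta$ increases with $|v|$ and $|\nabla_v\Theta|\lesssim\jv^{\beta-1}$ everywhere.

\emph{Case 1: $\beta\ge\frac32$.} Here $\kappa=\gamma$. Take $\Theta=\jx^\gamma+AW$. Since $|\nabla V|\le1$ and $\beta>1$, we have $LW\le-\frac12|\nabla W|^2$. Also $|L\jx^\gamma|\le|v|\lesssim|\nabla W|^2$. This gives (i).

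\emph{Case 2: $1<\beta<\frac32$.} Here $\kappa=\min(\gamma,\frac\beta{3-\beta})$. Take $\Theta=\Psi^\kappa+W$ with $\Psi=\jx+A\jv^{3-\beta}$. Since $L\jv^{3-\beta}\le-c|v|$, we have $L\Psi\le0$, and $L\Psi^\kappa\le0$ by concavity. Since $\Psi^{\kappa-1}\le\jv^{2\beta-3}$, we have $|\nabla_v\Theta|\lesssim\jv^{\beta-1}$. Together with $LW\le-\frac12|\nabla W|^2$, this gives (i).

\emph{Case 3: $\beta\le1$, not exceptional.} Put $k=\min(\gamma,\frac\beta{3-\beta})$, so that $\kappa=\max(k,\gamma\beta/2)\le\beta/2$. Take $\Theta=\Psi^k+E^{\beta/2}$ with $\Psi=\jx+AE^{(3-\beta)/2}$. By \eqref{LE},
\[
LE^{(3-\beta)/2}\le-cE^{(1-\beta)/2}|v|^\beta\le-c|v|,
\]
so $L\Psi^k\le0$ and $L\Theta\le-cE^{\beta/2-1}|v|^\beta$. Since $\Psi^{k-1}\le E^{\beta-3/2}$, we have $|\nabla_v\Theta|\lesssim E^{\beta/2-1}|v|$, and hence $|\nabla_v\Theta|^2\lesssim E^{\beta/2-1}|v|^\beta$. Finally $E^{\beta/2-1}\gtrsim H^{1-2/\beta}\ge\psi$, because $\theta\le\beta/2$.

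\emph{Case 4: the exceptional case.} Recall that $a=b/2<\frac14$, $E^{2a-3/2}\jx\lesssim\iota E^a=E^{s\beta}$ and $\iota=o(1)$. Define
\[
\Xi=E^a-\eta E^{2a-3/2}\jx,\qquad \Theta_1=E^a-\eta E^{2a-3/2}x\sgn v,\qquad \Theta_2=\Xi+W,
\]
and take $\Theta=\mn(\Theta_1,\Theta_2)$ and $\Theta_0=\Xi(\cdot,0)$. Then (ii) holds, and $\Theta\asymp E^a$ at infinity. Property (iii) follows from $\Xi-1\le\Theta\le\Xi+W$ and $0\le\partial_E\Xi\lesssim E^{a-1}\lesssim\jx^{-\gamma/2}$. Note also that $E^{a-1}\gtrsim\psi$, since $\theta\le a$.

By \eqref{LE}, at infinity,
\[
L\Theta_1\le-cE^{a-1}|v|^\beta-\eta E^{2a-3/2}|v|,\qquad L\Xi\le-cE^{a-1}|v|^\beta+\eta E^{2a-3/2}|v|,
\]
and $|\partial_v\Theta_1|^2+|\partial_v\Xi|^2\lesssim E^{2a-2}v^2\lesssim E^{2a-3/2}|v|$. So $\Theta_1$ is admissible on $\{|v|\ge R\}$.

Where $\Theta_2\le\Theta_1+1$ we have $W\le C\eta E^{s\beta}+1$. Thus $|v|\le\delta E^s$ there at infinity, where $\delta$ is as small as we like if $\eta$ is small. Since $s<\frac12$, on this set $E\asymp\jx^\gamma$ and $|V'|\asymp E^{s(\beta-1)}\lesssim\delta^{1-\beta}|W'|$. Hence $LW\le-\frac12|W'|^2$. Moreover,
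\[
E^{2a-3/2}|v|\,|W'|^{-2}\lesssim E^{2a-3/2+s(3-2\beta)}=E^{2s-1}=o(1).
\]
So $\Theta_2$ is admissible on this set, and \eqref{glue} gives (i).
\end{proof}

For small velocities we use the solution of a Poisson equation, constructed in Appendix \ref{appA}.

\begin{lem}\label{chi}
There is a smooth map $\chi:\R^d\to\R^d$ with $L_0\chi=-v$ and $|\chi|+|D\chi|\lesssim\jv^M$, where $M=\beta+3$. For every $v$ the matrix $D\chi(v)$ is symmetric, and its least eigenvalue $\lambda_\chi(v)$ is positive.
\end{lem}

We also use the following bound. Assume \eqref{weak}, and let $n\ge2$ and $\epsilon>0$, with $\epsilon<1-\gamma$ if $\gamma<1$. Then
\begin{equation}\label{mom}
L\jv^n\le C-c\jv^{n+\beta-2}\qquad\text{on }\{\jv\le4\jx^\epsilon\}\text{ at infinity.}
\end{equation}
Indeed, $L_0\jv^n$ obeys such a bound everywhere. The force term is at most $n\jx^{\gamma-1}\jv^{1-\beta}\cdot\jv^{n+\beta-2}$. Its first factor is $o(1)$ if $\gamma<1$, and it is small for large $|v|$ if $\gamma=1<\beta$.

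\begin{lem}\label{caseD}
Theorem \ref{lyapthm} holds under \eqref{weak}.
\end{lem}

\begin{proof}
Put $\varpi=\jx^{\kappa+\gamma-2}$. Then $\psi\le\varpi\le1$, $\varpi\ge\jx^{-2}$ and $|\nabla\Theta_0|^2\lesssim\varpi$. Fix $n\ge2M+2$ so large that $\epsilon:=3/(n-\beta-2)$ satisfies $\epsilon(M+1)<\kappa/2$, and also $\epsilon<1-\gamma$ if $\gamma<1$. For $\eta>0$ let
\[
\Theta_{\rm in}=\Theta_0+\nabla\Theta_0\cdot\chi(v)+\eta\,\varpi\jv^n,\qquad \Phi=\mn(\Theta_{\rm in},\Theta+C_0).
\]
By (iii) we can choose $C_0$ so that $\Theta_{\rm in}\le\Theta+C_0-2$ for $|v|\le2R$. Then $\Phi$ is smooth. By \eqref{glue}, it is admissible provided that $\Theta_{\rm in}$ is admissible on $\Omega=\{\Theta_{\rm in}\le\Theta+C_0+1\}$.

By Young's inequality, $\Theta_{\rm in}\ge\Theta_0+\frac\eta2\varpi\jv^n-C_\eta$. So, by (iii), on $\Omega$
\[
\varpi\jv^n\le C_\eta\big(\jv^\beta+\jx^{-\gamma/2}|v|^2\big).
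\]
This gives first $\jv^{n-\beta-2}\le C_\eta\jx^2$, and then
\begin{equation}\label{active}
\jv\le\jx^\epsilon\quad\text{and}\quad\varpi\jv^n\le C_\eta\jv^\beta\qquad\text{on }\Omega\text{ at infinity.}
\end{equation}
In particular $H\asymp\jx^\kappa\asymp\Theta_0$ there, and $\Phi\asymp H$ at infinity follows.

Since $L_0\chi=-v$, we have
\[
L(\Theta_0+\nabla\Theta_0\cdot\chi)=-\nabla\Theta_0\cdot D\chi\,\nabla V+v\cdot D^2\Theta_0\,\chi.
\]
For large $|x|$, both $\nabla\Theta_0$ and $\nabla V$ are positive multiples of $x$, so the first term is at most $-c\lambda_\chi(v)\varpi$. The second is $O(\varpi\jx^{-\gamma}\jv^{M+1})=o(\varpi)$ on $\Omega$. Also $|v\cdot\nabla\varpi|\jv^n=o(\varpi\jv^{n-2})$ on $\Omega$. With \eqref{mom} we obtain
\[
L\Theta_{\rm in}\le\varpi\big[-c\lambda_\chi(v)+\eta\big(C-c\jv^{n+\beta-2}\big)+o(1)\big]\qquad\text{on }\Omega,
\]
where $c$ and $C$ do not depend on $\eta$. The function $\lambda_\chi$ is bounded below on compact sets. So, for small $\eta$, $L\Theta_{\rm in}\le-c_\eta\varpi\jv^{n+\beta-2}$ on $\Omega$ at infinity. Finally, by \eqref{active},
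\[
|\nabla_v\Theta_{\rm in}|^2\lesssim\varpi\jv^{2M}+\varpi^2\jv^{2n-2}\lesssim\varpi\jv^{n+\beta-2}.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{lyapthm}.

\section{Lower bound on the steady state}\label{sec6}

\begin{theo}\label{lowG}
The steady state satisfies $\Gamma:=-\log G\le CH$.
\end{theo}

Lemma \ref{damped} proves this for $\gamma(3-\beta)\le2$, and Lemmas \ref{inert} and \ref{inert1} prove it for $\gamma(3-\beta)>2$. Our tools are Lemma \ref{path} and subsolutions. For the latter, note that $\LL e^{-S}=\NN(S)e^{-S}$, where
\[
\NN(S)=\TT S-\Delta_vS+|\nabla_vS|^2-\nabla W\cdot\nabla_vS+\Delta W.
\]

\begin{lem}\label{comp}
Let $g\in C^2$ with $\jv^\beta g_+\in L^1$. If $\LL g>0$ on $\{g>0\}$ at infinity, then $G\ge cg$ for some $c>0$.
\end{lem}

\begin{proof}
Choose $c$ so that $u=cg-G$ is negative on the excluded compact set. Then $\LL u>0$ on $\{u>0\}$. By Kato's inequality, $\LL u_+\ge\mathbf 1_{u>0}\LL u$ in the sense of distributions. We test against $\zeta_n=\zeta(E/n)$, which satisfies $|L\zeta_n|\lesssim\jv^\beta/n$. This gives
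\[
\int_{u>0}\zeta_n\,\LL u\le\int u_+L\zeta_n\to0.
\]
So the open set $\{u>0\}$ is empty.
\end{proof}

\begin{lem}\label{diff}
If $\gamma<1$, then $\Gamma(x,0)\le C\jx^\gamma$.
\end{lem}

\begin{proof}
Let $F=\jx^{\gamma-1}$, and fix $n$ with $2(M+3)/n<\min(\gamma,1-\gamma)$. For $\Lambda$ large put
\[
\Sigma=\Lambda V+\nabla V\cdot(v-\Lambda\chi),\qquad S=W+\Sigma,\qquad k=F^2\jv^n,\qquad g=e^{-S}(1-k).
\]
We work on $\{g>0\}=\{k<1\}$, where $\jv\le\jx^{2/n}$. There $S=W+\Lambda V+o(1)$, so $\jv^\beta g_+\in L^1$. Using $L_0v=-\nabla W$ and $L_0\chi=-v$, we compute
\begin{align*}
\NN(S)&=-\nabla V\cdot\nabla W+\TT\Sigma-L_0\Sigma+|\nabla_v\Sigma|^2\\
&=\Lambda^2|D\chi\nabla V|^2-\Lambda\nabla V\cdot D\chi\nabla V+v\cdot D^2V(v-\Lambda\chi)\\
&\ge\tfrac12\big(\Lambda^2\lambda_\chi^2-1\big)|\nabla V|^2-o(F^2).
\end{align*}
Next,
\[
e^S\LL g=(1-k)\NN(S)-L_0k+\TT k+2\nabla_v\Sigma\cdot\nabla_vk,
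\]
and the last two terms are $o(F^2\jv^{n-2})$ by the choice of $n$. Hence at infinity
\[
e^S\LL g\ge F^2\big[\tfrac14(1-k)\Lambda^2\lambda_\chi(v)^2+c\jv^{n+\beta-2}-C\big],
\]
with $c$ and $C$ independent of $\Lambda$. The bracket is positive for large $|v|$. For bounded $v$ we have $k=o(1)$, so it is positive if $\Lambda$ is large. Lemma \ref{comp} gives $G\ge cg$, and we evaluate at $v=0$.
\end{proof}

\begin{lem}\label{damped}
Theorem \ref{lowG} holds if $\gamma(3-\beta)\le2$.
\end{lem}

\begin{proof}
We use Lemma \ref{path} with $\omega_1$. All our paths are straight, with speed $u$ and with $|\ddot{\bar x}|^2\lesssim\omega_1$. Along a segment of length $D$, the last term of \eqref{om1} has time integral at most $C\log(2+D)$.

\emph{Step 1. We show that $\Gamma(x,0)\le C\jx^\kappa$.} If $\kappa=\gamma<1$, this is Lemma \ref{diff}. In the other cases it suffices, by dyadic summation, to join $(x/2,0)$ to $(x,0)$ with $\int\omega_1\,dt\lesssim R^\kappa$, where $R=|x|\ge1$.

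Suppose that $\beta\le\frac32$ and $\kappa=\frac\beta{3-\beta}$. Accelerate according to $\dot u=\alpha(u):=\jp u^{\beta-1}+R^{\gamma-1}$ until the midpoint, and then slow down symmetrically. The top speed $u_*$ is given by $\int_0^{u_*}u\,du/\alpha(u)=R/4$. Put $u_1=R^{1/(3-\beta)}$. The hypothesis gives $R^{\gamma-1}\le u_1^{\beta-1}$. So $\alpha(u)\lesssim u_1^{\beta-1}(u/u_1)^{1/2}$ for $u\ge u_1$, and therefore $u_*\lesssim u_1$. By \eqref{om1},
\[
\int\omega_1\,dt\lesssim\log(2+R)+\int_0^{u_*}\alpha(u)\,du\lesssim u_1^\beta=R^\kappa.
\]

Suppose now that $\beta>\frac32$ and $\gamma\ge1$. Put $w=R^\sigma$, so that $w^{3-\beta}\le R$. Accelerate at the rate $w^{\beta-1}$ up to the speed $w/2$, which takes a distance at most $R/8$. Then keep this speed, and slow down symmetrically. The duration is $O(R/w)$, so $\int\omega_1\,dt\lesssim\log(2+R)+Rw^{2\beta-3}\lesssim R^\kappa$.

\emph{Step 2. General $v$.} We reach $(x,v)$ from a point $(x',0)$ by moving in the direction of $v$ with
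\[
\dot u=\jp u^{\beta-1}+\jp{\bar x}^{\gamma-1}\quad\text{if }\beta>1,\qquad\dot u=\jp u^{\beta-1}\quad\text{if }\beta\le1.
\]
The point $x'$ is found by solving this equation backwards from $(x,v)$. The length of the path satisfies $D\le\int_0^{|v|}u\jp u^{1-\beta}du$. It is $O(\jv^{3-\beta})$ if $\beta<3$ and $O(1+\log\jv)$ otherwise. From \eqref{kappa} one checks that $\kappa(3-\beta)\le\beta$, and that $\sigma\beta\le\kappa$ if $\beta>1$. Thus $(\jx+D)^\kappa\lesssim H$, and $\Gamma(x',0)\le CH$ by Step 1. It remains to bound $\int\omega_1\,dt$ by $CH$.

If $\beta>1$, then by \eqref{om1} and Young's inequality
\[
\int\omega_1\,dt\lesssim\log(2+D)+\jv^\beta+|v|(\jx+D)^{(\gamma-1)_+}\lesssim H+(\jx+D)^{\sigma\beta}\lesssim H.
\]
If $\beta\le1$, then $\int\jp u^{2\beta-2}dt\lesssim\jv^\beta$, and only $\int\jp{\bar x}^{2\gamma-2}dt$ needs attention. Here $\gamma\le\gamma_0:=\frac2{3-\beta}\in(\frac12,1]$. The part of the path with $u\le1$ contributes $O(1)$. For $U\ge1$, the part with $U\le u\le2U$ has length $O(U^{3-\beta})$, so it contributes at most $CU^{-1}U^{(3-\beta)(2\gamma_0-1)}=CU^\beta$. Summing over dyadic $U$ gives $C\jv^\beta$.
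\end{proof}

For the rest of this section $\gamma(3-\beta)>2$, so that $\iota=o(1)$. Put $\Phi_-=E^a-Q$. By \eqref{Q} and \eqref{LQ}, $\Phi_-\sim E^a$ and
\begin{equation}\label{minus}
\begin{gathered}
L\Phi_--2|\Delta_v\Phi_-|\ge\DD-CE^{a-1}\jv^\beta,\\
|\nabla_v\Phi_-|^2\ge c_\epsilon E^{2a-1}\quad\text{on }\{|v|^2\ge\epsilon E\}\text{ at infinity.}
\end{gathered}
\end{equation}
For $\gamma<1$, \eqref{vir} may fail on the set
\[
\BB=\big\{|v|^2\le E,\ \jv^{\beta-1}\ge\tfrac12|\nabla V|\big\},
\]
where the friction can balance the force. It still holds outside $\BB$, since there $|x||\nabla W|\le\frac12x\cdot\nabla V$ whenever $|v|^2\le E$. For $\gamma\ge1$ we set $\BB=\emptyset$. The next lemma is proved in Appendix \ref{appB}.

\begin{lem}\label{h}
Let $\gamma(3-\beta)>2$, and exclude the case $d=1$, $\beta<1\le\gamma$. There is a smooth function $h$ such that, at infinity,
\[
|h|\lesssim\jv^\beta,\qquad\nabla_vh\cdot\nabla_v\Phi_-\ge-CE^{a-1}\jv^\beta,\qquad\NN(h)\ge c\jv^{2\beta-2}\mathbf 1_\BB-CE^{2a-1}.
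\]
\end{lem}

\begin{lem}\label{inert}
Theorem \ref{lowG} holds under the assumptions of Lemma \ref{h}.
\end{lem}

\begin{proof}
Let $S=\Lambda\Phi_-+h$. For $\Lambda$ large, $S\asymp E^a\asymp H$ at infinity. Expanding $\NN$ and using \eqref{minus} and Lemma \ref{h}, we get
\begin{align*}
\NN(S)&=\NN(h)+\Lambda\big(L\Phi_--2\Delta_v\Phi_-+2\nabla_vh\cdot\nabla_v\Phi_-\big)+\Lambda^2|\nabla_v\Phi_-|^2\\
&\ge c\jv^{2\beta-2}\mathbf 1_\BB-CE^{2a-1}+\Lambda\big(\DD-CE^{a-1}\jv^\beta\big)+\Lambda^2|\nabla_v\Phi_-|^2.
\end{align*}
On $\{|v|^2\le\epsilon E\}$ we have $E^{a-1}\jv^\beta\le(2\epsilon)^{\beta/2}E^{2a-1}$ at infinity. Outside $\BB$ we use \eqref{vir}. On $\BB$ we use, from \eqref{Q},
\[
E^{2a-2}|x||\nabla W|\lesssim\iota E^{a-1/2}\jv^{\beta-1}=o\big(E^{2a-1}+\jv^{2\beta-2}\big).
\]
So, if $\epsilon$ is small and $\Lambda$ is large, $\NN(S)>0$ on this set at infinity. On $\{|v|^2\ge\epsilon E\}$ we have $\NN(S)\ge(c_\epsilon\Lambda^2-C_\epsilon\Lambda)E^{2a-1}$ at infinity, which is positive for $\Lambda$ large. Now apply Lemma \ref{comp} to $e^{-S}$.
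\end{proof}

\begin{lem}\label{inert1}
Theorem \ref{lowG} holds if $d=1$ and $\beta<1\le\gamma$.
\end{lem}

\begin{proof}
Fix a point $z$ with large energy $\EE$. We must show that $\Gamma(z)\le C\EE^{\beta/2}$.

\emph{Step 1. The bound holds at some point of nearly the same energy.} By \eqref{minus} and \eqref{vir}, arguing as in the last proof, $L\Phi_-+\Lambda|\partial_v\Phi_-|^2>0$ at infinity for $\Lambda$ large. So, for $C_0$ large, the function $g=(e^{\Lambda\Phi_-}-C_0)_+^3$ satisfies $Lg\ge0$ everywhere and $Lg>0$ at infinity. Let $\zeta_\EE=\zeta(1+\EE(E-\EE))$. Its derivatives are supported in the shell $\{\EE\le E\le\EE+1/\EE\}$. From $\int G\,L(g\zeta_\EE)=0$ we get
\[
c\le\int G\,\zeta_\EE Lg=-\int G\,\big(gL\zeta_\EE+2\partial_vg\,\partial_v\zeta_\EE\big)\le e^{C\EE^{\beta/2}}\max_{\rm shell}G.
\]
Hence $\Gamma(z')\le C\EE^{\beta/2}$ at some point $z'$ of the shell.

\emph{Step 2. We join $z'$ to $z$.} Follow $\ddot{\bar x}=-V'(\bar x)-W'(\dot{\bar x})$ until the energy equals $\EE$, and then follow $\ddot{\bar x}=-V'(\bar x)$ until $z$ is reached. Lemma \ref{path} applies with $\omega_0$.

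The shell consists of two fast arcs, where $v^2\ge\EE$, and two turning arcs, where $v^2\le\EE$. On a turning arc $\jx^\gamma\asymp\EE$. Since $\sup|W'|<1$, we have $-\dot v\sgn x\asymp\EE^{1-1/\gamma}\ge1$ there. So the path goes round the shell through these arcs in turn. A damped crossing of $\{|x|\le1\}$ would lose an energy at least $c\EE^{(\beta-1)/2}>1/\EE$. Hence the path visits a bounded number of arcs.

On a fast arc,
\[
\int\omega_0\,dt\lesssim\int\Big(\EE^{\beta-3/2}+\frac1{\jx}+\frac{\jx^{\gamma-1}}{\EE}\Big)dx\lesssim\EE^{\beta-3/2+1/\gamma}+\log\EE\lesssim\EE^{\beta/2}.
\]
On a turning arc,
\[
\int\omega_0\,dt\lesssim\int_{v^2\le\EE}\Big(\jv^{2\beta-2}+\frac{\jv}{\EE}+\frac1{\jv}\Big)dv\lesssim\int_{v^2\le\EE}\jv^{\beta-1}dv\lesssim\EE^{\beta/2}.\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}\label{sec7}

Statements (1) and (2) of Theorem \ref{main} follow from Theorems \ref{crit}, \ref{lyapthm} and \ref{lowG}. For statement (3) we first show that the stationary process stays far from the origin for a long time with probability not too small. Let $K$ be the closed unit ball of $\R^{2d}$.

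\begin{lem}\label{surv}
If $\theta<1$ and $z_0$ has law $G$, then $\mathbb P(z_s\notin K\text{ for all }s\le t)\ge ce^{-Ct^\theta}$.
\end{lem}

\begin{proof}
We may assume that $t$ is large. By Theorem \ref{lowG}, the set $\{R\le|x|\le R+1,\ |v|\le1\}$ has $G$-measure at least $ce^{-CR^\kappa}$. In each case below we choose $R$ with $R^\kappa\asymp t^\theta$ and start from any point of this set. We then find a stopping time $\tau$ before which $K$ is avoided, with $\mathbb P(\tau>t)\ge ce^{-Ct^\theta}$. The constant $A$ is large, and the constants in the Dynkin estimates do not depend on it.

\emph{Case 1: $\gamma<1$.} Take $R=At^{1/(2-\gamma)}$ and $0<\epsilon<\min(1-\gamma,1/M)$. Let $\tau$ be the exit time from $\{R/2<|x|<2R,\ |v|<R^\epsilon\}$. Fix $n\ge2M+2$ with $n\epsilon>2$. By \eqref{mom},
\[
\mathbb E\jp{v_{t\wedge\tau}}^n+\mathbb E\int_0^{t\wedge\tau}\jp{v_s}^{2M}ds\le Ct.
\]
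So the probability of leaving through $|v|=R^\epsilon$ by time $t$ is at most $CtR^{-n\epsilon}$, which tends to $0$. The process $Y=x+\chi(v)$ satisfies $dY=-D\chi\nabla V\,dt+\sqrt2D\chi\,dB$. Hence
\[
\mathbb E|Y_{t\wedge\tau}-Y_0|\le C\big(R^{\gamma-1}t+\sqrt t\big)\le R/16.
\]
Up to time $\tau$ we have $|Y-x|\le CR^{M\epsilon}=o(R)$. So leaving through the position boundary forces $|Y_\tau-Y_0|\ge R/4$, and this happens by time $t$ with probability at most $\frac14$. Thus $\mathbb P(\tau>t)\ge\frac12$.

\emph{Case 2: $\beta<1\le\gamma$.} Take $R^\gamma=At^{2/(2-\beta)}$. Let $\EE\asymp R^\gamma$ be the initial energy, and let $\tau$ be the first time at which $E=\EE/2$. By \eqref{LE}, $LE^{-1}\le CE^{\beta/2-2}$. Therefore
\[
\frac2\EE\,\mathbb P(\tau\le t)\le\frac1\EE+Ct\,\EE^{\beta/2-2}\le\frac3{2\EE},
\]
and $\mathbb P(\tau>t)\ge\frac14$.

\emph{Case 3: $1<\beta<\frac32$ and $1\le\gamma<\gamma_*(\beta)$.} Take $R=At^{1/(1-\sigma)}$ and $w=R^\sigma$. Let $\tau$ be the exit time from $\{R/2<|x|<2R\}$. Before $\tau$, Young's inequality gives
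\[
L|v|^2\le2d+Cw^{\beta-1}|v|-2|v|^2\jv^{\beta-2}\le Cw^\beta-w^{\beta-1}|v|.
\]
So $\mathbb E\int_0^{t\wedge\tau}|v_s|\,ds\le1+Cwt\le R/8$. An exit requires a path of length at least $R/2$, so $\mathbb P(\tau>t)\ge\frac34$.

\emph{Case 4: $\beta=\gamma=1$.} Take $\ell=t^{1/5}$ and $R=2t^{6/5}$. Let $\tau$ be the minimum of $2t$ and the first time at which $|v|=\ell$. Up to time $t\wedge\tau$ we have $|x|\ge R/2$, so $K$ is avoided up to time $t$ on $\{\tau>t\}$. Since $|\nabla V|\le1$,
\[
L|v|^2\le2d+2|v|\big(1-|v|/\jv\big)\le2d+2.
\]
With $u=|v|^2/\ell^2\le1$, this gives
\[
L(1-u)^2\ge\ell^{-2}\big(8u-(4d+4)(1-u)\big)\ge-C\ell^{-2}(1-u)^2.
\]
So $e^{Cs/\ell^2}(1-u_s)^2$, stopped at $\tau$, is a submartingale. Hence $\mathbb P(\tau>t)\ge\frac12e^{-Ct/\ell^2}=\frac12e^{-Ct^{3/5}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $f_j=S_\LL(j)f_0$ and $D_j=\|f_j-G\|_{L^1}$. The distance to $G$ is nonincreasing in time, so it suffices to bound $D_N$ from below for large integers $N$. By statement (2), $D_j\le Ce^{-c_1j^\theta}$ for some $c_1>0$.

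\emph{Step 1. A renewal inequality.} The density $p_1$ is continuous and positive, and $f_0$ is bounded with compact support. So there is $\alpha>0$ with $p_1(z,\cdot)\ge\alpha f_0$ for all $z\in K$. Thus the operator
\[
Pg=S_\LL(1)g-\alpha\Big(\int_Kg\Big)f_0
\]
preserves positivity. Put
\[
q_k=\MM(P^kG),\qquad a_k=q_k-q_{k+1}=\alpha\int_KP^kG\ge0.
\]
The kernels of $P$ and $S_\LL(1)$ agree for starting points outside $K$. So Lemma \ref{surv} gives $q_k\ge ce^{-Ck^\theta}$. By induction on $n$,
\[
G=P^nG+\sum_{j=1}^na_{n-j}f_{j-1}.
\]
We integrate over $K$ and use $\sum_{k<n}a_k=1-q_n$. This yields
\begin{equation}\label{renew}
q_n\int_KG\le\frac{a_n}\alpha+\sum_{j=1}^na_{n-j}D_{j-1}.
\end{equation}

\emph{Step 2. Choice of $n$.} Let $\lambda=\frac12c_1N^{\theta-1}$. Since $\theta<1$, we can fix an integer $A$ such that for all large $N$
\[
q_{AN}e^{\lambda AN}\ge c\exp\big((\tfrac12c_1A-CA^\theta)N^\theta\big)>e^{\lambda N}.
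\]
So the maximum of $q_ke^{\lambda k}$ over $0\le k\le AN$ is attained at some $k=n+1$ with $n\ge N$. For $0\le j\le n$ it follows that
\[
a_{n-j}\le q_{n-j}-q_{n+1}\le q_n\big(e^{\lambda(j+1)}-1\big).
\]
We use this in \eqref{renew} for $j\le N$. The terms with $j>N$ add up to at most $D_N$. Therefore
\[
q_n\int_KG\le q_n\Big[\frac{e^\lambda-1}\alpha+\sum_{j=1}^N\big(e^{\lambda(j+1)}-1\big)D_{j-1}\Big]+D_N.
\]
For $j\le N$ we have $\lambda j\le\frac12c_1j^\theta$, and $\lambda\to0$ as $N\to\infty$. By dominated convergence the bracket tends to $0$. Hence, for large $N$,
\[
D_N\ge\tfrac12\,q_{AN}\int_KG\ge ce^{-CN^\theta}.\qedhere
\]
\end{proof}

\appendix

\section{Solution of the Poisson equation}\label{appA}

\begin{proof}[Proof of Lemma \ref{chi}]
We look for $\chi(v)=u(|v|)\,v$. If $u$ is regarded as a radial function on $\R^{d+2}$, the equation $L_0\chi=-v$ becomes
\[
-\Delta u+\nabla W\cdot\nabla u+\jv^{\beta-2}u=1.
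\]
The zero order coefficient is positive, so the maximum principle holds. For $A$ large, $A+\jv^2$ is a supersolution. Hence the solutions on balls with zero boundary values increase to a smooth radial solution with $0<u\le A+\jv^2$. The interior gradient estimate on balls of radius $\jv^{-\beta}$ gives $|\nabla u|\lesssim\jv^{\beta+2}$. This proves the bounds on $\chi$ and $D\chi$.

The matrix $D\chi$ is symmetric. Put $r=|v|$ and $g(r)=ru(r)$. The eigenvalues of $D\chi$ are $u>0$ in the directions orthogonal to $v$, and $g'(r)$ in the direction of $v$. We have $g'(0)=u(0)>0$ and
\[
\big(r^{d-1}e^{-W}g'\big)'=r^{d-1}e^{-W}q,\qquad q:=(d-1)\frac g{r^2}-r.
\]
Suppose that $g'$ has a first zero $r_1>0$. Then $q(r_1)\le0$. Moreover $q'<0$ wherever $g'\le0$. So on $(r_1,\infty)$ the function $q$ stays negative, and $r^{d-1}e^{-W}g'$ is negative and decreasing. This gives $g'\le-cr^{1-d}e^W$ for large $r$, which contradicts $g>0$.
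\end{proof}

\section{Computation for the corrector $h$}\label{appB}

\begin{proof}[Proof of Lemma \ref{h}]
We have $\NN(0)=\Delta W=\jv^{\beta-4}(d+(d+\beta-2)|v|^2)$. This is positive if $d+\beta\ge2$, so we can take $h=0$ when $\gamma\ge1$.

Now let $\gamma<1$, so that $\beta<1$. We take $h=\mathsf h(x,v,E)$, and we write $q=\nabla_v\mathsf h$ for the gradient at fixed $E$. Both of our choices of $\mathsf h$ satisfy, by direct differentiation,
\[
|\mathsf h|+E|\partial_E\mathsf h|+E^2|\partial_E^2\mathsf h|+|v\cdot q|+E|v\cdot\partial_Eq|\lesssim\jv^\beta,\qquad x\cdot q\le0.
\]
Consequently,
\[
\nabla_vh=q+O(\jv^\beta/E)\,v,\qquad\Delta_vh=\dv_vq+O(\jv^\beta/E),
\]
where the divergence is also taken at fixed $E$. Since $\nabla_v\Phi_-=O(E^{a-1})v-E^{2a-2}x$, the first two claims of the lemma follow. We also get
\begin{equation}\label{Nh}
\NN(h)\ge\TT h+|q|^2-\dv_vq-\nabla W\cdot q+\Delta W-CE^{\beta-1}.
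\end{equation}

\emph{Dimension $d\ge2$.} Let $v_\perp$ be the component of $v$ orthogonal to $x$, and put
\[
\xi=|x|E^{-1/\gamma}\lesssim1,\qquad r=\xi|v_\perp|,\qquad\mathsf h=-\jp r^\beta/\beta.
\]
Here $r^2=E^{-2/\gamma}(|x|^2|v|^2-(x\cdot v)^2)$ is smooth, and $\TT h=0$ by the conservation of angular momentum. We have $q=-\xi^2\jp r^{\beta-2}v_\perp$, so $\nabla W\cdot q\le0$. Also $\Delta W\ge0$, and
\begin{align*}
|q|^2-\dv_vq&=\xi^2\jp r^{\beta-4}\big(r^2\jp r^\beta+d-1+(d-3+\beta)r^2\big)\\
&\ge\xi^2\jp r^{\beta-4}\big(1+\beta r^2\jp r^\beta\big)\ge c\,\xi^2\jp r^{2\beta-2}.
\end{align*}
On $\{|v|^2\le E\}$ at infinity we have $\xi\asymp1$, and always $\jp r\lesssim\jv$. So the third claim follows from \eqref{Nh}.

\emph{Dimension $d=1$.} With $s$ as in \eqref{s} and a large constant $A$, put
\[
\rho=E^s,\qquad\xi=xE^{-1/\gamma},\qquad k(v)=\jv^{\beta-1}\jp{v/\rho}^{-1},\qquad\mathsf h=-A\xi\int_0^vk(u)\,du.
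\]
Then $q=-A\xi k$, $|\partial_vk|\lesssim k/\jv$ and $|\int_0^vk|\lesssim\min(\jv,\rho)^\beta$. Since
\[
\tfrac12-\tfrac1\gamma+s\beta=\beta-1+(1-2\beta)\big(\tfrac12-s\big)\le b-1,
\]
we have $\TT h=A\xi V'k+O(AE^{2a-1})$. So \eqref{Nh} gives
\[
\NN(h)\ge Ak\big(\xi V'+A\xi^2k-C\jv^{\beta-1}\big)-C\jv^{\beta-2}-C_AE^{2a-1},
\]
with $C$ independent of $A$. Note that $\xi V'\ge0$. On $\{v^2\ge E\}$ all the negative terms are $O(E^{2a-1})$.

On $\{v^2\le E\}$ at infinity we have $|\xi|\asymp1$ and $\xi V'\asymp|V'|\asymp\rho^{\beta-1}$. Fix a large constant $A_0$. For $|v|\ge A_0\rho$, the term $\xi V'$ dominates $C\jv^{\beta-1}$. For $|v|\le A_0\rho$, the term $A\xi^2k$ does so if $A$ is large. Hence the expression in parentheses is at least $c(\rho^{\beta-1}+\jv^{\beta-1})$, with $c$ independent of $A$. Considering $|v|\le\rho$ and $|v|\ge\rho$ separately, we see that
\[
k\big(\rho^{\beta-1}+\jv^{\beta-1}\big)\gtrsim\jv^{\beta-2}.
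\]
So, for $A$ large, half of the first term absorbs $C\jv^{\beta-2}$. On $\BB$ we have $\jv\lesssim\rho$, and the other half is at least $c\jv^{2\beta-2}$. This proves the third claim.
\end{proof}

\end{document}
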